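\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorema}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cL}{\mathcal L}
\newcommand{\Cinf}{C^\infty}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\sz}{\mathsf z}
\newcommand{\sn}{\mathsf n}

\begin{document}

\title[Ladder operators and singular cuts]{Ladder operators, Szeg\"o projectors and singular symplectic cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

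Guillemin and Lerman quantized the symplectic cut of a cotangent bundle by a free circle action, up to a $\ZZ_2$ correction. We quantize all the smooth functions on the cut, with no correction, for any number of cuts and without assuming that the action is free or the level regular. We also identify the Guillemin--Lerman algebra with the algebra of a cut made twice, and find the exact condition under which their theorem holds.

\section*{Introduction}

The Szeg\"o projectors of our title arise when a circle acts on $L^2(X)$ by Fourier integral operators: $\Pi$ is the projection onto the non-negative weights. The circle then acts on the punctured cotangent bundle $M$ with a moment map $\Phi$. The classical counterpart of $\Pi$ is Lerman's symplectic cut $M_+$, obtained from $\{\Phi\ge0\}$ by collapsing the orbits on which $\Phi=0$ \cite{Le}.

Let $\Psi_+$ be the algebra of pseudodifferential operators commuting with $\Pi$. Guillemin and Lerman \cite{GL} proposed that $\Pi\Psi_+\Pi$ quantizes $\Cinf(M_+)$, and explained that a ``metaplectic glitch'' prevents this from being literally true. For actions which are free on $\Phi^{-1}(0)$ they proved two substitutes. The algebra $\Pi\Psi_+\Pi$ quantizes an orbifold $M_{++}$ homeomorphic to $M_+$, and an even variant of it quantizes the even functions on $M_+$. They also indicated an extension to repeated cuts, subject to the same parity problem.

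In this paper we allow any number of cuts and arbitrary stabilizers, so that $M_+$ need not even be an orbifold. Our results can be summarized as follows.
\begin{quote}
If the cut is the closure of its open part, then an explicit algebra of operators on $\Pi L^2(X)$ quantizes the whole of $\Cinf(M_+)$. For such a cut, $\Pi\Psi_+\Pi$ quantizes $\Cinf(M_{++})$ if and only if each wall has a dense subset which lies on no other wall and on which its circle acts freely. In that case $\Pi\Psi_+\Pi$ is the algebra obtained by making every cut twice.
\end{quote}
The hypothesis in the first sentence is necessary if the conclusion is to survive twisting the representation by a character.

Several earlier works are close to ours. Smooth symplectic cones with compact base are quantized by Toeplitz operators \cite{BG}, and the behavior of these under regular reduction is studied in \cite{GS1} and, for orbifold quotients, by Charles \cite{Ch}. Bojowald and Strobl \cite{BoS} related cutting to projection of the Hilbert space. Hern\'andez-Due\~nas and Uribe \cite{HU} built a semiclassical calculus containing the projectors of domains with smooth fibrating boundary, and Karshon \cite{Ka} described the smooth functions on a free cut. For singular torus quotients, formal star products were constructed in \cite{BHP,HIP}. Like those two papers we depend on a division theorem of Arms, Gotay and Jennings \cite{AGJ}. The idea of regarding $\Pi L^2(X)$ as a space of invariants with an auxiliary oscillator is in \cite{GL}; we carry it out for operators. Our ladder operators are analytic relatives of the torus-invariant differential operators of \cite{MV}.

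We state the theorems in \S\ref{s1} and study functions on singular cuts in \S\ref{s2}. In \S\ref{s3} we set up a calculus on $X\times\RR^N$, and in \S\ref{s4} we reduce it to the cut. The commutant of $\Pi$ is determined in \S\ref{s5}, and the necessity of our hypotheses is proved in \S\ref{s6}. In \S\ref{s7} we extend the results to Woodward's non-abelian cuts, and in \S\ref{s8} we apply them to actions lifted from $X$ and to toric cones. We do not treat the residue trace discussed in \cite{GL}; the Weyl law is proved without it.

\section{Cutting once and cutting twice}\label{s1}

Let $X$ be a closed $n$-manifold and $M=T^*X\smallsetminus0$. Write $\Psi^m$, $m\in\RR$, for the classical pseudodifferential operators of order $m$. Let $P=(P_1,\dots,P_N)$ be commuting self-adjoint elements of $\Psi^1$ with spectrum in $\ZZ$. They generate a representation $U_\theta=e^{i\theta\cdot P}$ of $T=\RR^N/2\pi\ZZ^N$. Their leading symbols $\Phi=(\Phi_1,\dots,\Phi_N)$ generate an action of $T$ on $M$, which need not be effective. Let $\pi_\nu$ be the projection onto the joint eigenspace $P=\nu$, and put
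\[
\Pi=\sum_{\nu\in\NN^N}\pi_\nu,\qquad W=\{\Phi_j\ge0\text{ for all }j\},\qquad W^0=\{\Phi_j>0\text{ for all }j\},
\]
where $\NN=\{0,1,\dots\}$. The $j$th \emph{wall} is $W_j=W\cap\{\Phi_j=0\}$. Let $W_j^0$ be the set of points of $W_j$ which lie on no other wall and at which the $j$th circle acts freely.

We call the cut \emph{solid} if $W^0$ is dense in $W$, and \emph{generically free} if $W_j^0$ is dense in $W_j$ for every $j$. Near a point of $W_j^0$ the set $W$ is a half-space, so a generically free cut is solid. The hypothesis of \cite{GL} is that $N=1$ and $W_1^0=W_1$.

The diagonal action of $T$ on $M\times\CC^N$ has moment map $J_j=\Phi_j-|z_j|^2$. The cut is $M_+=Z/T$, where $Z=J^{-1}(0)$, and its smooth functions are the restrictions of invariant smooth functions. Every orbit in $Z$ contains a point $(p,\sqrt{\Phi(p)})$, so we may regard them as functions on $W$:
\begin{equation}\label{plus}
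\Cinf(M_+)=\{F(p,\sqrt{\Phi(p)}) : F\in\Cinf(M\times\CC^N)^T\}.
\end{equation}
On $W^0$ the reduced Poisson bracket is that of $M$. Replacing each $\CC$ by $\CC/\ZZ_2$, on which $e^{i\theta}$ acts by $[z]\mapsto[e^{i\theta/2}z]$, gives the space $M_{++}$. A subscript $m$ will denote functions homogeneous of degree $m$.

A filtered $*$-algebra $\A$ of operators on $\Pi L^2(X)$ \emph{quantizes} $\Cinf(M_+)$ if there are exact sequences
\begin{equation}\label{exact}
0\to\A^{m-1}\to\A^m\overset{\sigma}{\longrightarrow}\Cinf(M_+)_m\to0
\end{equation}
with $\sigma(AB)=\sigma(A)\sigma(B)$, $\sigma([A,B])=-i\{\sigma(A),\sigma(B)\}$ and $\sigma(A^*)=\overline{\sigma(A)}$. The same definition applies to $M_{++}$. For $\B^m=\Pi\Psi^m_+\Pi$ the symbol of $\Pi Q\Pi$ is understood to be $\sigma(Q)|_W$. Operators on $\Pi L^2(X)$ are extended by zero to $L^2(X)$.

An operator $Q$ has \emph{weight} $k\in\ZZ^N$ if $U_\theta QU_{-\theta}=e^{ik\cdot\theta}Q$. Its symbol then has weight $k$, that is, $f(\theta\cdot p)=e^{ik\cdot\theta}f(p)$. Write $|k|=(|k_1|,\dots,|k_N|)$ and $\|k\|=\sum|k_j|$. Define $b_k(\nu)=\prod_j b_{k_j}(\nu_j)$ by
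\[
b_l(t)=(t+1)\cdots(t+l),\qquad b_{-l}(t)=t(t-1)\cdots(t-l+1)\qquad(l\ge0).
\]
A \emph{ladder operator} of order $m$ is an operator
\begin{equation}\label{ladder}
Q\sqrt{b_k(P)}\,\Pi,\qquad Q\in\Psi^{m-\|k\|/2}\text{ of weight }k.
\end{equation}

\begin{theorema}\label{T1}
If the cut is solid, there is an algebra $\A=\A(P)$ which quantizes $\Cinf(M_+)$ and has the following properties.
\begin{itemize}
\item[(a)] It contains the ladder operators \eqref{ladder}, with symbols $\sigma(Q)\Phi^{|k|/2}$. They generate it under smooth functional calculus and asymptotic summation.
\item[(b)] Microlocally over $W^0$ it coincides with $\Psi$.
\item[(c)] Its elliptic elements have parametrices in $\A$, and the Weyl law holds.
\end{itemize}
If the cut is not solid, then for some $c\in\ZZ^N$ the projector of $P-c$ is annihilated by an invariant pseudodifferential operator whose symbol is not identically zero on $W$. So no such algebra exists for $P-c$.
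\end{theorema}

The theorem applies in particular to the $2N$-tuple $(P,P)$, which has the same projector as $P$. The cut for this tuple is singular along its walls even when the action generated by $P$ is free.

\begin{theorema}\label{T2}
Let the cut be solid. Then $\A(P,P)$ quantizes $\Cinf(M_{++})$, and $\A^m(P,P)\subset\B^m$. The following are equivalent.
\begin{itemize}
\item[(a)] The cut is generically free.
\item[(b)] $\B^m=\A^m(P,P)$ for all $m$.
\item[(c)] $\B=\Pi\Psi_+\Pi$ quantizes $\Cinf(M_{++})$.
\end{itemize}
\end{theorema}

The circle, with $P=\frac1i\frac{d}{d\theta}$, shows what is happening. The operator $e^{i\theta}\sqrt{P+1}\,\Pi$ is the creation operator of the harmonic oscillator. Its symbol $\sqrt s\,e^{i\theta}$ is a linear coordinate on the cut $\CC$, and is not smooth on $T^*S^1$. Cutting twice gives the product of two such square roots, namely $e^{i\theta}(P+1)\Pi$. This is the differential operator found in \cite[\S2]{GL}.

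Throughout we fix an elliptic $\Lambda\in\Psi^1$ with $\Lambda\ge1$ which commutes with $P$; one is obtained by averaging over $T$. We put $\lambda=\sigma(\Lambda)$, $Y=\{\lambda=1\}$ and $\phi=\Phi/\lambda$. We write $\cO^m$ for the operators which are bounded from $H^s(X)$ to $H^{s-m}(X)$ for all $s$. Bounded functions of $P$ commute with $\Lambda$ and hence lie in $\cO^0$.

\section{Smooth functions on a singular cut}\label{s2}

We will use three known results.

\smallskip
(S) A smooth function invariant under a linear action of a compact group is a smooth function of the generators of the invariant polynomials \cite{Sc}. Adding a trivial summand gives the same statement with parameters.

(N) Near any point $p$ of a Hamiltonian torus manifold there are coordinates $(\vartheta,s,u)\in\RR^d\times\RR^d\times\CC^e$, centered at $p$, in which the moment map is $\Phi(p)+L(s,|u_1|^2,\dots,|u_e|^2)$ with $L$ linear \cite[\S41]{GS2}.

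(D) Let $J$ be the moment map of a torus action. Suppose that for every $v\neq0$ the function $v\cdot J$ takes both signs in every neighborhood of every point of $J^{-1}(0)$. Then every smooth function vanishing on $J^{-1}(0)$ has the form $\sum J_jG_j$ with $G_j$ smooth \cite[Theorem 6.8]{AGJ}.
\smallskip

The invariants of $\ZZ_2$ on $\CC$ are generated by $w=z^2$, $\bar w$ and $|z|^2$. In the doubled cut the antidiagonal circles act trivially on $M$, and their invariants on $\CC^2$ are generated by $w=zz'$, $\bar w$, $|z|^2$ and $|z'|^2$. In both cases $w$ has weight one, and on the zero level the squared moduli equal $\Phi_j$. By (S) and averaging, $M_{++}$ and the cut for $(P,P)$ therefore have the same smooth functions:
\begin{equation}\label{plusplus}
\Cinf(M_{++})=\{F(p,\Phi(p)):F\in\Cinf(M\times\CC^N)^T\}.
\end{equation}

\begin{lemma}\label{gen}
Every $f\in\Cinf(M_+)_0$ is a smooth function of the real and imaginary parts of finitely many functions $g\,\Phi^{|k|/2}$ of degree zero, where $g\in\Cinf(M)$ is homogeneous and has weight $k$.
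\end{lemma}

\begin{proof}
Embed the compact manifold $Y$ equivariantly in a diagonal representation $\CC^d$. Extend $F$ from $Y\times\CC^N$ to an invariant function on $\CC^d\times\CC^N$, and apply (S). An invariant monomial restricts to $g\,z^\alpha\bar z^\beta$, with $g$ of weight $k=\beta-\alpha$. At $z=\sqrt\phi$ this is $g\,\phi^{(\alpha+\beta)/2}$, and $\alpha+\beta-|k|\in2\NN^N$.
\end{proof}

\begin{lemma}\label{div}
\emph{(a)} If the cut is solid, every smooth function on $M\times\CC^N$ vanishing on $Z$ has the form $\sum J_jG_j$.

\emph{(b)} If the cut is generically free and $f\in\Cinf(M\times\CC^d)$ vanishes to order $K$ along $W_j^0\times\CC^d$, then $f=\Phi_j^Kg$ on $W\times\CC^d$ for some $g\in\Cinf(M\times\CC^d)$.
\end{lemma}

\begin{proof}
(a) Suppose $v\cdot J\le0$ near $(p,z)\in Z$. Varying $z_i$ alone shows that $v_i\ge0$ and $v_iz_i=0$. Hence $v\cdot\Phi\le0$ near $p$. Since $p$ is a limit of points of $W^0$, we get $v=0$. So (D) applies.

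(b) Let $T$ act trivially on $\CC^d$, and consider the moment map
\[
J'=\big(\Phi_j,\ (\Phi_i-|z_i|^2)_{i\ne j}\big)
\]
on $M\times\CC^d\times\CC^{N-1}$. Suppose $v\cdot J'\le0$ near a zero lying over $p\in W_j$. As before, $v_i\ge0$ for $i\neq j$, and $v\cdot\Phi\le0$ near $p$. Evaluating at a nearby point of $W_j^0$ gives $v_i=0$ for $i\ne j$. Since $d\Phi_j\neq0$ at that point, $v_j=0$ too. So (D) applies to $J'$.

If $K\ge1$, then $f$ vanishes on $W_j\times\CC^d$ by density. Hence
\[
f=\Phi_jG_j+\sum_{i\ne j}(\Phi_i-|z_i|^2)G_i .
\]
Average over the rotations of the $z_i$ alone. By (S) the $G$'s become smooth functions of the $|z_i|^2$, and substituting $|z_i|^2=\Phi_i$ gives $f=\Phi_jg$ on $W\times\CC^d$. Since $W$ is a half-space near $W_j^0$, the function $g$ vanishes to order $K-1$ there, and we can iterate.
\end{proof}

Say that a function on $M\times\CC^d$ satisfies $(V_j)$ if, for every $k\in\ZZ$, its $k$th Fourier mode under the $j$th circle, acting on $M$, vanishes to order $|k|$ along $W_j^0\times\CC^d$. This is a closed condition, and it depends only on the restriction to $W\times\CC^d$.

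\begin{proposition}\label{char}
Let the cut be generically free. If $f\in\Cinf(M)$ is homogeneous and satisfies $(V_1),\dots,(V_N)$, then $f|_W\in\Cinf(M_{++})$.
\end{proposition}

\begin{proof}
By homogeneity it suffices to represent $f$ in the form \eqref{plusplus} on $W\cap Y$. Let $F_0$ be the product of $f$ with a compactly supported function of $\lambda$ equal to $1$ on $Y$. We construct functions $F_j\in C_c^\infty(M\times\CC^j)$ which are invariant under the first $j$ circles, satisfy $(V_i)$ for $i>j$, and obey
\begin{equation}\label{step}
F_j(p,w',\Phi_j(p))=F_{j-1}(p,w'),\qquad p\in W,\ w'\in\CC^{j-1}.
\end{equation}
Then $F_N$ is the required function. We suppress $w'$, and all weights refer to the $j$th circle. The quotients below can be taken with support in a fixed compact set.

By Lemma~\ref{div}(b) and averaging, the $k$th mode of $F_{j-1}$ equals $\Phi_j^{|k|}g_k$ on $W$, with $g_k$ of weight $k$. Let $w_{(k)}$ be $\bar w^k$ for $k\ge0$ and $w^{|k|}$ for $k<0$. Let $\chi\in C_c^\infty(\RR)$ equal $1$ near $0$. If $\varepsilon_k\to0$ fast enough, the Borel series
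\[
G(p,w)=\sum_k\chi(|w|^2/\varepsilon_k)\,w_{(k)}\,g_k(p)
\]
converges in $\Cinf$, and its sum is invariant under the $j$th circle.

Put $r(p)=F_{j-1}(p)-G(p,\Phi_j(p))$. Each mode of $r$ vanishes on a neighborhood of $W_j$ in $W$, so $r$ is flat along $W_j^0$. By Lemma~\ref{div}(b), $r=\Phi_j^Kr_K$ on $W$ for every $K$. Take a dyadic partition of unity $\sum_{l\in\ZZ}\psi(2^ls)=1$ on $s>0$, and put
\[
R(p,w)=\sum_l\psi(2^l|w|)\,|w|^{K_l}\,r_{K_l}\Big(\frac{\bar w}{|w|}\cdot p\Big).
\]
If $K_l$ is replaced by a fixed $K\geq1$, the $l$th term has $C^{K-1}$ norm $O(2^{-l})$ as $l\to\infty$. So the series converges in $\Cinf$ if $K_l\to\infty$ slowly enough. Its sum is invariant under the $j$th circle, and $R(p,\Phi_j(p))=r(p)$ on $W$. Thus $G+R$ obeys \eqref{step}.

Let $i>j$. On $W$, near $W_i^0$, we have $\Phi_j>0$. There the $g_k$ and $r_K$ are obtained from $F_{j-1}$ by taking modes under the $j$th circle, multiplying by smooth functions of $\Phi_j$, and summing. Hence they satisfy $(V_i)$, and so does $G+R$. To get $F_j$, cut off $G+R$ at large $|w|$ and average over the first $j-1$ circles. This preserves \eqref{step} and $(V_i)$.
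\end{proof}

\section{The oscillator calculus on $X\times\RR^N$}\label{s3}

Identify $T^*\RR^N$ with $\CC^N$ by $z=(y+i\eta)/\sqrt2$. The Weyl quantization of $z_j$ is the annihilation operator $\sz_j$, and $\sn_j=\sz_j^*\sz_j$ has eigenvalue $\nu_j$ on the Hermite function $h_\nu$. We give $z$ the degree $\frac12$, as in Boutet de Monvel's calculus \cite{Bo}.

Let $\cS_m$ be the space of smooth functions on $M\times\CC^N$ which satisfy
\[
F(x,t\xi,\sqrt t\,z)=t^mF(x,\xi,z)
\]
and are Schwartz on $Y\times\CC^N$. Let $\cL^m$ be the space of smooth families $a(z)$ of operators on $X$ such that, for all $l\ge0$ and all $\alpha$,
\[
\langle z\rangle^l\partial^\alpha a(z)\ \text{ is bounded in }\ \Psi_{1,0}^{m+(l-|\alpha|)/2}(X).
\]
Here $\partial^\alpha$ is a derivative of order $|\alpha|$ in $(z,\bar z)$, and $\Psi_{1,0}$ is H\"ormander's class.

A fixed quantization on $X$, applied for each $z$, gives a continuous map $\Op:\cS_m\to\cL^m$. Let $\E^m$ consist of the $a\in\cL^m$ which have an expansion $a\sim\sum_{l\geq0}\Op(F_{m-l})$, with $F_{m-l}\in\cS_{m-l}$ and with $L$th remainder in $\cL^{m-L}$. The terms and remainders make it a Fr\'echet space. We call $F_m$ the leading symbol. Asymptotic sums exist by Borel's construction. We write $a^w$ for the Weyl quantization of $a$ in the variable $z$.

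\begin{proposition}\label{calc}
\emph{(a)} For $a\in\cL^m$, the operator $a^w$ maps $H^s(X)\otimes L^2(\RR^N)$ to $H^{s-m}(X)\otimes L^2(\RR^N)$, with norm bounded by a seminorm of $a$.

\emph{(b)} Composition defines a continuous product $\#:\E^m\times\E^{m'}\to\E^{m+m'}$. Products, commutators and adjoints obey the usual rules for leading symbols on $M\times\CC^N$. The same holds if one factor is a monomial $Qz^\alpha\bar z^\beta$ with $Q\in\Psi^{m-\|\alpha+\beta\|/2}$.

\emph{(c)} Conjugation by $e^{i\theta\cdot(P-\sn)}$ is a continuous action of $T$ on $\E^m$. It induces the diagonal action on leading symbols.
\end{proposition}

\begin{proof}
Part (a) is the Calder\'on--Vaillancourt theorem for symbols whose values are operators between Hilbert spaces.

For (b), let $\omega$ be the symplectic form of $T^*\RR^N$ and start from
\[
(a\#a')(z)=\pi^{-2N}\iint e^{-2i\omega(u,v)}a(z+u)\,a'(z+v)\,du\,dv .
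\]
Taylor's formula in $u$ gives the Moyal terms, which are multiples of $\partial^\alpha a\,\partial^\beta a'$ with $|\alpha|=|\beta|<L$. The remainder is a combination of the integrals
\[
\int_0^1(1-t)^{L-1}\iint e^{-2i\omega(u,v)}\,\partial^\alpha a(z+tu)\,\partial^\beta a'(z+v)\,du\,dv\,dt
\]
with $|\alpha|=|\beta|=L$. Integration by parts produces any desired decay in $u$ and $v$, at the cost of derivatives which only lower the order. Composition of operators of type $(1,0)$ is continuous, and $\langle z\rangle\le2\langle v\rangle\langle z+v\rangle$. So the remainder lies in $\cL^{m+m'-L}$.

Each Moyal term is now expanded by the composition formula on $X$. The remainders in that formula are continuous bilinear maps of the factors, so they satisfy the required estimates in $z$. The first order terms of the two expansions give the two halves of the Poisson bracket. For a monomial factor the Moyal series terminates. The adjoint of $a^w$ has symbol $a(z)^*$.

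In (c) the action is $a(z)\mapsto U_\theta\,a(e^{i\theta}z)\,U_{-\theta}$. The claim follows in the same way from Egorov's theorem and the continuity of its remainders.
\end{proof}

Write $\E_T^m$ for the invariant elements. Averaging $\Op$ gives a continuous right inverse $\Op_T:\cS_m^T\to\E^m_T$ of the leading symbol map. Define
\[
Vu=\sum_{\nu\in\NN^N}\pi_\nu u\otimes h_\nu .
\]
Then $V^*V=\Pi$, and $VV^*$ is the projection onto the joint kernel of the operators $P_j-\sn_j$. Moreover $V$ intertwines $\Lambda$ with $\Lambda\otimes1$.

\begin{lemma}\label{unit}
There is an $a_0\in\E^0_T$, with leading symbol $\exp(\sum J_j/\lambda)$, such that $a_0^wV=V$.
\end{lemma}

\begin{proof}
Take $a_0^w=e^{\sum P_j/\Lambda}e^{-\sum\sn_j/\Lambda}$. The first factor is in $\Psi^0$. By Mehler's formula the second has Weyl symbol $g(\Lambda,z)$, where
\[
g(t,z)=\Big(\frac{2}{1+e^{-1/t}}\Big)^N\exp\Big(-2|z|^2\tanh\frac1{2t}\Big).
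\]
We have $g(t,z)=G(1/t,z/\sqrt t)$, with $G$ smooth on $[0,1]\times\CC^N$ and Schwartz in the second variable. So $\langle z\rangle^l\partial^\alpha g(\cdot,z)$ is bounded in the symbol class $S^{(l-|\alpha|)/2}$ on $t\geq1$, and Taylor expansion in $1/t$ gives its homogeneous terms.

The map $g\mapsto g(\Lambda)$ is continuous from $S^\mu$ to $\Psi^\mu_{1,0}$. The symbol of $g(\Lambda)$ has an expansion in the derivatives $g^{(l)}(\lambda)$, with homogeneous coefficients and continuous remainders \cite[Ch.~XII]{Ta}. Hence $g(\Lambda,z)\in\E^0$.
\end{proof}

\section{The algebra $\A$ and its symbol calculus}\label{s4}

In this section and the next the cut is solid. Define
\[
\A^m=\{V^*a^wV:a\in\E_T^m\}\subset\cO^m .
\]
Invariant operators commute with $VV^*$, so $a\mapsto V^*a^wV$ is a $*$-homomorphism. Let $Q$ have weight $k=\beta-\alpha$. Taking $a^w=Q\,\sz^{*\beta}\sz^\alpha a_0^w$ shows that $\A$ contains
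\begin{equation}\label{mono}
Q\sqrt{b(P)}\,\Pi,\qquad\text{where } b(\nu)=\|\sz^{*\beta}\sz^\alpha h_\nu\|^2 .
\end{equation}
Here $b$ is a polynomial with leading term $\nu^{\alpha+\beta}$, and $b=b_k$ if $\alpha+\beta=|k|$. So $\A$ contains the ladder operators, and in particular $\Lambda^s\Pi$.

It also contains every smoothing operator $S=\Pi S\Pi$. Indeed $\pi_\mu S\pi_\nu$ decreases rapidly in $(\mu,\nu)$, so $VSV^*$ is invariant and has a Weyl symbol in $\cL^{-\infty}$.

If $a$ has leading symbol $F$, we want to set
\begin{equation}\label{symb}
\sigma(V^*a^wV)(p)=F(p,\sqrt{\Phi(p)}).
\end{equation}
The next lemma, applied after multiplying by $\Lambda^{-m}$, shows that this is well defined. Let $\overline\Psi$ be the norm closure of $\Psi^0$. Its quotient by the compact operators is $C(Y)$.

\begin{lemma}\label{ess}
For $Q\in\overline\Psi$ the essential norm of $\Pi Q\Pi$ is $\sup_W|\sigma(Q)|$. If $a\in\E^0_T$ and $\sigma(Q)|_W$ is the function \eqref{symb}, then $V^*a^wV-\Pi Q\Pi$ is compact.
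\end{lemma}

\begin{proof}
For continuous $\chi:\RR^N\to[0,1]$, the operator $D=\chi(P/\Lambda)$ lies in $\overline\Psi$ and has symbol $\chi(\phi)$. If $\chi=1$ on the closed positive orthant, then $\Pi Q\Pi=\Pi QD\Pi$. Shrinking the support of $\chi$ bounds the essential norm above by $\sup_W|\sigma(Q)|$. If $\chi$ is supported in the open orthant, then $D\Pi Q\Pi D=DQD$. This bounds it below by $\sup_{W^0}|\sigma(Q)|$, which is the same number.

The class of $V^*a^wV$ modulo compact operators depends only on $F\in\cS_0^T$. By Proposition~\ref{calc}(a) it does so continuously, and by the first part so does the class of $\Pi Q\Pi$. By Fourier and Hermite expansion, the functions $g\,z^\alpha\bar z^\beta\exp(\sum J_j/\lambda)$ of degree zero, with $g$ of weight $\beta-\alpha$, span a dense subspace of $\cS_0^T$. For these the operator is \eqref{mono}, and the claim holds because $|\Lambda^{-\|\alpha+\beta\|}b(P)|^{1/2}$ lies in $\overline\Psi$ and has symbol $|\phi^{\alpha+\beta}|^{1/2}$.
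\end{proof}

\begin{theorem}\label{seq}
The algebra $\A$ quantizes $\Cinf(M_+)$.
\end{theorem}

\begin{proof}
The identities for products, commutators and adjoints follow from Proposition~\ref{calc}. Given $f\in\Cinf(M_+)_m$, restrict a representing function $F$ to $Y\times\CC^N$, cut it off at large $|z|$, and extend it by homogeneity. The result is in $\cS_m^T$, so $\sigma$ is onto.

Suppose that \eqref{symb} vanishes. Then $F=0$ on $Z$. On $Y\times\CC^N$ write $F=\sum G_jJ_j$, using Lemma~\ref{div}(a) for bounded $z$ and $G_j=FJ_j/|J|^2$ for large $z$. After averaging and extending by homogeneity, $G_j\in\cS^T_{m-1}$. The operator
\[
a^w-\sum_j\Op_T(G_j)^w\,(P_j-\sn_j)
\]
comes from $\E_T^{m-1}$, and it agrees with $a^w$ on the range of $V$. So $V^*a^wV\in\A^{m-1}$.
\end{proof}

Lemma~\ref{ess} and Theorem~\ref{seq} give $\A^m\cap\cO^{m-1}=\A^{m-1}$. It follows that $\A$ is \emph{complete}, in the sense that
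\begin{equation}\label{complete}
\text{if $A=\Pi A\Pi$ lies in $\A^m+\cO^{m-L}$ for every $L\in\NN$, then $A\in\A^m$.}
\end{equation}
Indeed, the difference between the $L$th approximation and the next lies in $\A^{m-L}$. The approximations therefore have an asymptotic limit in $\A^m$, and it differs from $A$ by a smoothing operator.

We next show that $\A$ is closed under Anderson's Weyl functional calculus \cite{An}. The case $N=0$ gives the same statement for $\Psi$.

\begin{lemma}\label{exp}
Let $B_1,\dots,B_d\in\A^0$ be self-adjoint. For each $L$ one has
\[
e^{i\eta\cdot B}\Pi=V^*a_\eta^wV+R_\eta ,
\]
where the first term has symbol $e^{i\eta\cdot\sigma(B)}$, and where $a_\eta\in\E^0_T$ and $R_\eta\in\cO^{-L}$ are continuous in $\eta\in\RR^d$ with polynomially bounded seminorms. Consequently, if $\varphi\in C_c^\infty(\RR^d)$ and
\[
\varphi(B)=(2\pi)^{-d}\int\hat\varphi(\eta)\,e^{i\eta\cdot B}\,d\eta ,
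\]
then $\varphi(B)\Pi$ lies in $\A^0$ and has symbol $\varphi(\sigma(B))$.
\end{lemma}

\begin{proof}
The iterated commutators of $\Lambda$ with the $B_i$ lie in $\A^0$. By Duhamel's formula, the $l$-fold commutator of $\Lambda$ with $e^{i\eta\cdot B}$ has norm $O(\langle\eta\rangle^l)$. Hence $e^{i\eta\cdot B}$ is polynomially bounded on each Sobolev space.

Write $\eta\cdot B=V^*a^wV$, with $a$ linear in $\eta$ and with real leading symbol $F$. For $0\le t\le1$ put $u_t=1+\Op_T(e^{itF}-1)$. Then $r_t=\partial_tu_t-i\,a\#u_t$ lies in $\E_T^{-1}$. If $r_t\in\E_T^{-l}$ has leading symbol $\rho_t$, then subtracting
\[
\Op_T\int_0^te^{i(t-s)F}\rho_s\,ds
\]
from $u_t$ puts $r_t$ in $\E_T^{-l-1}$. Each step preserves polynomial bounds in $\eta$. After finitely many steps $r_t\in\E_T^{-L}$, and
\[
e^{i\eta\cdot B}\Pi-V^*u_1^wV=-\int_0^1e^{i(1-t)\eta\cdot B}\,V^*r_t^wV\,dt .
\]
Replacing the constant $1$ in $u_1$ by the symbol of Lemma~\ref{unit} proves the first claim. The second follows by integration and \eqref{complete}.
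\end{proof}

By Lemma~\ref{gen}, Lemma~\ref{exp} and \eqref{exact}, every $A\in\A^m$ has an expansion
\begin{equation}\label{expand}
A\sim\sum_{l\ge0}\Lambda^{m-l}\varphi_l(B^{(l)})\,\Pi ,
\end{equation}
where each $B^{(l)}$ consists of real and imaginary parts of ladder operators of order zero. This proves Theorem~\ref{T1}(a). The next two statements make parts (b) and (c) precise.

\begin{proposition}\label{interior}
Let $D=\chi(P/\Lambda)$, where $\chi$ is smooth and compactly supported in the open orthant. Then $D\A^m\subset\Psi^m$ and $D\Psi^m\Pi\subset\A^m$, and the two symbol maps agree on these operators.
\end{proposition}

\begin{proof}
We first show that a function $f\in\Cinf(M)_0$ supported in $W^0$ is the symbol of an element of $\A^0\cap\Psi^0$. Choose $\chi_1$ like $\chi$, with $\chi_1(\phi)=1$ on the support of $f$. Embed $Y$ in $\CC^d$ by the symbols $g_i$ of operators $Q_i\in\Psi^0$, each having a weight.

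Except on finitely many eigenspaces of $\Lambda$, the operator $\chi_1(P/\Lambda)b_k(P)^{-1/2}$ is $\Lambda^{-\|k\|/2}$ times a smooth function of $P/\Lambda$ and $\Lambda^{-1}$, and so is classical. Hence $\Pi Q_i\chi_1(P/\Lambda)$ is a ladder operator modulo smoothing operators, and lies in $\A^0\cap\Psi^0$. So does $\chi_1(P/\Lambda)$. On all of $Y$ we can write
\[
f=\varphi\big(\chi_1(\phi)g_1,\dots,\chi_1(\phi)g_d,\chi_1(\phi)\big)\quad\text{with }\varphi(0)=0 .
\]
Applying Lemma~\ref{exp} in both algebras gives the required element.

Now let $A$ lie in $\A^m$ or in $\Psi^m$. Choose $D_1$ like $D$, with $DD_1=D$. By the above, $D_1A=C+A_1$, where $C\in\A^m\cap\Psi^m$ and $A_1$ has order $m-1$ in the same algebra as $A$. Thus $DA=DC+DA_1$. Iterate and use \eqref{complete}. The symbols agree by Lemma~\ref{ess}.
\end{proof}

\begin{theorem}
If $A\in\A^m$ and $\sigma(A)$ is nowhere zero, then $A$ has a parametrix in $\A^{-m}$. If moreover $m>0$, $A$ is symmetric and $\sigma(A)>0$, then $A$ is essentially self-adjoint on $\Pi L^2(X)$ and has discrete spectrum. The number of its eigenvalues below $t$ is
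\[
(2\pi)^{-n}\vol\{p\in W:\sigma(A)(p)<1\}\;t^{n/m}+o(t^{n/m}).
\]
\end{theorem}

\begin{proof}
The reciprocal of $\sigma(A)$ is in $\Cinf(M_+)$, so \eqref{exact} and asymptotic summation give the parametrix. For the second part, quantize the square root of $\sigma(A)-2\delta\lambda^m$ with $\delta>0$ small. This shows that $A+C\ge\delta\Lambda^m$ on $\Pi L^2(X)$ for some $C$. The parametrix then gives essential self-adjointness, and shows that $(A+C)^{-1}\in\A^{-m}$.

Choose $R\in\Psi^{-m/2}$ with $|\sigma(R)|^2$ within $\varepsilon$ of $1/\sigma(A)$ on $W\cap Y$. By Lemma~\ref{ess},
\[
(A+C)^{-1}=\Pi R^*R\,\Pi+\Lambda^{-m/2}E\Lambda^{-m/2},
\]
where $E$ has essential norm at most $\varepsilon$. The singular values $s_i$ of the last term satisfy $\limsup i^{m/n}s_i=O(\varepsilon)$. The first term has the same non-zero eigenvalues as $R\Pi R^*$. This operator lies between $R\chi_-(P/\Lambda)R^*$ and $R\chi_+(P/\Lambda)R^*$, whenever $\chi_\pm\geq0$ are smooth functions below and above the indicator function of the orthant.

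By the theorem of Birman and Solomyak \cite{BS}, a non-negative $S\in\Psi^{-m}$ has $(2\pi)^{-n}\vol\{\sigma(S)>1\}\,t^{n/m}+o(t^{n/m})$ eigenvalues above $1/t$. By (N) and solidity, each $\Phi_j$ is a non-zero polynomial near any point of $W$, so the walls have measure zero. Let $\chi_\pm$ tend to the indicator function, use Ky Fan's inequality, and let $\varepsilon\to0$.
\end{proof}

\section{The commutant of the Szeg\"o projector}\label{s5}

We use an observation from \cite[\S3]{GL}. If $Q\in\Psi^m$ and $[Q,\Pi]$ is smoothing, then $\Pi Q\Pi+(1-\Pi)Q(1-\Pi)$ lies in $\Psi^m_+$ and equals $Q$ modulo smoothing operators.

\begin{proposition}\label{incl}
$\A(P,P)$ quantizes $\Cinf(M_{++})$, and $\A^m(P,P)\subset\B^m$.
\end{proposition}

\begin{proof}
The first claim follows from Theorem~\ref{seq} and \eqref{plusplus}. An operator of weight $k$ for $P$ has weight $(k,k)$ for $(P,P)$, and no other weights occur. So the ladder operators for $(P,P)$ are the operators $Q\,b_k(P)\Pi$. Now $b_k(\nu)=0$ whenever, for some $j$, exactly one of the integers $\nu_j$ and $\nu_j+k_j$ is negative. Hence $Q\,b_k(P)\in\Psi_+$.

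By Lemma~\ref{exp} for $\Psi$, the terms of \eqref{expand} therefore have the form $Q_l\Pi$ with $Q_l\in\Psi_+^{m-l}$. An asymptotic sum $Q$ of the $Q_l$ commutes with $\Pi$ modulo smoothing operators, so we may take $Q\in\Psi_+^m$. Finally $A-Q\Pi$ is smoothing and commutes with $\Pi$, so $A\in\B^m$.
\end{proof}

\begin{lemma}\label{kernel}
If $Q\in\Psi_+^m$ and $\sigma(Q)=0$ on $W$, then $Q\Pi\in\B^{m-1}$.
\end{lemma}

\begin{proof}
We first show that a homogeneous function $f$ vanishing on $W$ is the symbol of an operator $D$ with $D\Pi=0$. We may assume that $f$ has degree zero. Apply Lemma~\ref{div}(a) to $f$, average over the rotations of $z$, and use (S). This gives smooth functions $G_j$ on $Y\times\RR^N$ such that
\[
H(p,s)=f(p)-\sum_j(\phi_j(p)-s_j)\,G_j(p,s)
\]
vanishes for $s$ in the closed orthant. Cut off $H$ at large $s$, keeping the identity $H(p,\phi(p))=f(p)$, and put
\[
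D=(2\pi)^{-N}\int\Op\big(\hat H(\cdot,\eta)\big)\,e^{i\eta\cdot P/\Lambda}\,d\eta .
\]
By Lemma~\ref{exp}, $D$ lies in $\Psi^0$ and has symbol $f$. On the eigenspace $P/\Lambda=s$ it acts as $\Op(H(\cdot,s))$. So $D\Pi=0$.

Apply this to $f=\sigma(Q)$. Since $\Pi$ is microlocally the identity over $W^0$, both $D$ and $D^*$ are microlocally smoothing there. So $\sigma(D^*)=0$ on $W$, and the first paragraph gives $D^*\Pi=D_1\Pi$ with $D_1\in\Psi^{m-1}$. The operator $D_1$ is again microlocally smoothing over $W^0$, so its symbol vanishes on $W$ by solidity. By iteration $D^*\Pi$ is smoothing, and hence so is $\Pi D$. Thus $Q'=Q-(1-\Pi)D$ lies in $\Psi_+^{m-1}$, and $Q'\Pi=Q\Pi$.
\end{proof}

The next lemma is the argument of \cite[\S3]{GL}, localized to the free part of one wall. Write $\pi^j_c$ for the projection onto the eigenspace $P_j=c$.

\begin{lemma}\label{vanish}
If $Q\in\Psi^m_+$, then $\sigma(Q)$ satisfies $(V_j)$ for every $j$.
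\end{lemma}

\begin{proof}
The Fourier modes of $Q$ lie in $\Psi_+$, so we may assume that $Q$ has weight $k$. Passing to the adjoint if necessary, we may assume that $k_j>0$. Let $p\in W_j^0$. Choose $\chi\in C_c^\infty(\RR^N)$ equal to $1$ near $\phi(p)$ and supported where $s_i>0$ for all $i\ne j$. Put $R=Q\chi(P/\Lambda)$.

Let $-k_j\le c<0$, and let $u$ be a joint eigenvector of $P$ and $\Lambda$ with $P_ju=cu$ and $\chi(P/\Lambda)u\neq0$. If its eigenvalue for $\Lambda$ is large, then $Qu=\Pi Qu=Q\Pi u=0$. Hence $R\pi^j_c$ is smoothing.

By \cite[Theorems 4.1 and 4.2]{GL}, a Fourier integral operator which is microlocally unitary near the free orbit of $p$ intertwines $P_j$ with $\frac1i\partial_\theta$ on $\RR^{n-1}\times S^1$. Let $r(x,\theta,\xi,s)$ be the full symbol of the conjugate of $R$. Then $r(x,\theta,\xi,c)$ decreases rapidly in $\xi$ for $k_j$ consecutive integers $c$. The $l$th difference of these values is
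\[
\partial_s^l r_m(x,\theta,\xi,0)+O(|\xi|^{m-l-1}),
\]
where $r_m$ is the leading symbol. So $\partial_s^lr_m=0$ on $s=0$ for $l<k_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}, (a)$\Rightarrow$(b)$\Rightarrow$(c)]
Assume (a), and let $Q\in\Psi^m_+$. By Lemma~\ref{vanish} and Proposition~\ref{char}, $\sigma(Q)|_W$ lies in $\Cinf(M_{++})$. By Proposition~\ref{incl} it is the symbol of some $Q_0\Pi\in\A^m(P,P)$ with $Q_0\in\Psi^m_+$. Lemma~\ref{ess} shows that $\sigma(Q_0)=\sigma(Q)$ on $W$, so $(Q-Q_0)\Pi\in\B^{m-1}$ by Lemma~\ref{kernel}. Iteration and \eqref{complete} give (b). By Proposition~\ref{incl} and Lemma~\ref{ess}, (b) implies (c).
\end{proof}

\section{Degenerate walls}\label{s6}

It remains to prove that our hypotheses are necessary. We first describe how they can fail.

\begin{lemma}\label{fail}
\emph{(a)} If the cut is not solid, there are $p\in W$ and $v\neq0$, with all $v_i\ge0$, such that $v\cdot\Phi$ has a local maximum $0$ at $p$.

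\emph{(b)} If the cut is solid but not generically free, then one of the following holds for some $j$ and some $p\in W_j$.
\begin{itemize}
\item[(i)] $v\cdot\Phi$ has a local maximum $0$ at $p$, for some $v$ with $v_j<0$ and $v_i\ge0$ for $i\neq j$.
\item[(ii)] An element $\theta_0\ne0$ of finite order in the $j$th circle acts trivially near $p$.
\end{itemize}
\end{lemma}

\begin{proof}
For $p\in W$ let $I=\{i:\Phi_i(p)=0\}$. In the notation of (N), let $K$ be the projection to $\RR^I$ of the convex cone $L(\RR^d\times\RR_{\ge0}^e)$. If $p\notin\overline{W^0}$, then $K$ misses the open orthant, and a separating hyperplane gives (a).

For (b) take $p\in W_j\smallsetminus\overline{W_j^0}$, and let
\[
O=\{s\in\RR^I:s_j<0,\ s_i>0\text{ for }i\ne j\}.
\]
If $K$ misses $O$, separation gives $v\neq0$ with $v_j\le0$, with $v_i\ge0$ for $i\neq j$, and with $v\cdot\Phi\le0$ near $p$. Solidity forces $v_j<0$, which is (i).

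Otherwise $K$ meets both $O$ and the open orthant. By convexity there is a point of $\RR^d\times\RR^e_{>0}$ at which $L_j=0$ and $L_i>0$ for the other $i\in I$. Its small multiples give points $p'$, close to $p$, which lie on no wall but $W_j$ and at which $d\Phi_j\ne0$. Near $p'$ the wall is a hypersurface with no free points. It is therefore covered by the fixed sets of the finitely many non-trivial elements of the $j$th circle which fix $p'$. The components of these sets are symplectic submanifolds, so one of those which meet the wall is open. This is (ii).
\end{proof}

\begin{lemma}\label{gap}
Suppose $v\cdot\Phi\le0$ near $p$. Then there are a constant $C$ and an invariant conic neighborhood $\mathcal U$ of $p$ with the following property. If $E$ is the spectral projection onto $v\cdot P\ge C$, then $DE$ is smoothing for every $D\in\Psi$ with microsupport in $\mathcal U$.
\end{lemma}

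\begin{proof}
The inequality holds on an invariant conic neighborhood of $p$. For a smaller one, $\mathcal U$, there is a self-adjoint $R\in\Psi^1$ with $v\cdot\Phi\le\sigma(R)$ and with microsupport disjoint from $\mathcal U$. The sharp G\aa rding inequality gives $v\cdot P\le R+C-1$ for some $C$. If $D$ is invariant, then $DEu$ lies in the range of $E$, so
\[
\|DEu\|^2\le\langle D^*RD\,Eu,Eu\rangle .
\]
Since $D^*RD$ is smoothing, $DE$ is bounded. Applying this to $\Lambda^sD\Lambda^s$ shows that $DE$ is smoothing. A general $D$ equals $DD_1$ modulo smoothing operators, for some invariant $D_1$ with microsupport in $\mathcal U$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{T1}]
Take $p$ and $v$ from Lemma~\ref{fail}(a), and choose $c\in\ZZ^N$ with $v\cdot c\ge C$. The projector $\Pi$ of $P-c$ satisfies $\Pi=E\Pi$. So there is an invariant $D$, elliptic at $p$, with $D\Pi$ smoothing. The required operator is $D-D\Pi$.
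\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}, (c)$\Rightarrow$(a)]
Suppose (a) fails, and take $j$ and $p$ from Lemma~\ref{fail}(b). Let $\Pi'$ be the projector defined by the $P_i$ with $i\ne j$. We claim that, for some integer $c<0$,
\begin{equation}\label{missing}
D\,\Pi'\pi^j_c\ \text{ is smoothing}
\end{equation}
for all $D$ with microsupport in some invariant conic neighborhood $\mathcal U$ of $p$.

In case (i) this follows from Lemma~\ref{gap}, since $v\cdot P\ge v_jc$ on the range of $\Pi'\pi_c^j$. In case (ii), $e^{i\theta_0P_j}$ is microlocally pseudodifferential on a connected $\mathcal U$, and some power of it, say the $r$th, is the identity. Its leading symbol is then a constant $\zeta$. Factoring $t^r-1$ shows that the operator equals $\zeta$ microlocally on $\mathcal U$. Any $c<0$ with $e^{ic\theta_0}\ne\zeta$ will do.

By (N) and solidity, the Hamilton vector field of $\Phi_j$ is not flat at $p$. So some homogeneous function of a weight $k$ with $k_j\neq0$ is not flat at $p$. Taking conjugates and powers, we may assume $k_j\ge|c|$. Among the homogeneous functions of this weight choose one, $g$, with the least order of vanishing at $p$. We may assume that $g=\sigma(Q)$, where $Q$ has weight $k$ and microsupport in $\mathcal U$.

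Let $b$ be the polynomial $b_k(\nu)/(\nu_j-c)$. Checking on each weight space gives
\[
[\Pi,Q\,b(P)]=Q\,b(P)\,\Pi'\pi_c^j ,
\]
and this is smoothing by \eqref{missing}. So $g\,\Phi^{|k|}/\Phi_j$ is the symbol of an element of $\Psi_+$.

If (c) held, this symbol would equal $F(\cdot,\Phi)$ on $W$, with $F$ invariant. By averaging we may take $F$ to have weight $k$ in the first variable, and hence weight $-k$ in the second. By Taylor's formula $F(\cdot,s)$ is then divisible by $s^{|k|}$ for real $s$. Thus $g=\Phi_jg'$ on $W$, where $g'$ is smooth of weight $k$ and can be taken homogeneous. Since $p\in\overline{W^0}$, the two sides have the same Taylor series at $p$. So $g'$ vanishes there to lower order than $g$, a contradiction.
\end{proof}

Both degenerations occur. On $S^2$ let $P$ act on the spherical harmonic $Y_l^m$ by $l+m$. Its symbol is non-negative, and vanishes on the cone over one oriented equator. The cut by $P$ is solid but not generically free, and $\Pi=I$. The cut by $-P-1$ is non-empty and not solid, and $\Pi=0$.

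\section{Non-abelian cuts}\label{s7}

Let a compact connected group $G$ act unitarily on $L^2(X)$, with generators in $\Psi^1$. Let $\mu:M\to\mathfrak t_+^*$ be the moment map followed by the projection to the positive Weyl chamber. Given integral vectors $\ell_1,\dots,\ell_N\in\mathfrak t$, put $\Phi_j=\ell_j\circ\mu$. Let $P_j$ act by $\ell_j(\nu)$ on the isotypic component of highest weight $\nu$. Define $\Pi$, $W$, $W^0$ and $W_j$ as before.

The function $\Phi_j$ is in general not smooth, and $P_j$ is not pseudodifferential. We impose the condition under which Woodward's cut \cite{Wo} is defined: \emph{for $p\in W_j$, the vector $\ell_j$ is central in the stabilizer of $\mu(p)$.} Then $\Phi_j$ is smooth near $W_j$ and generates a circle action there. The spaces $M_+$ and $M_{++}$ are obtained by cutting locally, and the terms \emph{solid} and \emph{generically free} keep their meaning.

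\begin{theorema}\label{T3}
The assertions of Theorems~\ref{T1} and~\ref{T2} about solid cuts hold for these cuts, with the ladder operators localized as in the proof below.
\end{theorema}

\begin{proof}
\emph{Localization.} Take $\Lambda$ to be $G$-invariant. Let $\kappa$ act by $(\nu+\rho)\Lambda^{-1}$ on the isotypic component of $\nu$, where $\rho$ is half the sum of the positive roots. If $\chi$ is smooth and Weyl invariant, then $\chi(\kappa)$ lies in $\Psi^0$ and has symbol $\chi(\mu/\lambda)$. For homogeneous polynomials this is the Harish-Chandra isomorphism. The general case follows from (S) and Lemma~\ref{exp}. These operators commute with $P$ and $\Lambda$.

Let $\Omega$ be a small neighborhood of a point $\xi$ in the chamber. A \emph{cutoff in $\Omega$} is a function $\chi$ as above whose restriction to the chamber has compact support in $\Omega$. If $\xi\notin\mu(W\cap Y)$, then $\chi(\kappa)\Pi$ is smoothing. Otherwise let $I=\{j:\ell_j(\xi)=0\}$. For $j\in I$, the function $\ell_j$ is invariant under the stabilizer of $\xi$ in the Weyl group. So $\chi\ell_j$ agrees on the chamber with a cutoff, and $\chi(\kappa)P_j\in\Psi^1$. Modulo smoothing operators, $\chi(\kappa)\Pi=\chi(\kappa)\Pi_I$, where $\Pi_I$ is the projector of $(P_j)_{j\in I}$.

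\emph{The local algebras.} Say that an operator, or a family $a(z)$, is \emph{supported in $\Omega$} if it is unchanged by left and right multiplication by $\chi(\kappa)$ for some cutoff in $\Omega$. Products and adjoints of such operators are again supported in $\Omega$. In products with them, and in conjugating them by $e^{i\theta P_j}$, we may replace the $P_j$, $j\in I$, by the commuting pseudodifferential operators $\chi(\kappa)P_j$. So Egorov's theorem, averaging and decomposition into weights hold for these operators and the torus $T^I$.

These are the only ways in which \S\S\ref{s3}--\ref{s6} use the fact that $P$ is pseudodifferential. Section~\ref{s2} uses the action only near the supports of the functions concerned. In Lemma~\ref{gen} one embeds a compact invariant neighborhood of the support, multiplies the generators by a cutoff, and takes $\varphi(0)=0$, as in the proof of Proposition~\ref{interior}. Thus the $T^I$-invariant families supported in $\Omega$ define an algebra $\A_{\Omega,I}$. Lemma~\ref{ess}, \eqref{exact}, \eqref{complete}, \eqref{expand} and the results of \S\S\ref{s5}--\ref{s6} hold for it, with all operators and symbols supported in $\Omega$.

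\emph{Gluing.} Let $\Omega'\subset\Omega$ be a small neighborhood of another point, with index set $I'\subset I$. For $j\in I\smallsetminus I'$ the factors $\sqrt{b_{k_j}(P_j)}$ are classical over $\Omega'$. So the ladder operators of $\A_{\Omega',I}$ are ladder operators of $\A_{\Omega',I'}$, modulo smoothing operators. By \eqref{expand} the first algebra is contained in the second. They have the same symbols, since $\Phi_j>0$ over $\Omega'$ for these $j$. By \eqref{exact} and \eqref{complete} they coincide modulo smoothing operators.

Let $\A$ be the sum of the $\Pi\A_{\Omega,I}\Pi$ and the smoothing operators on $\Pi L^2(X)$. If $A\in\A$ and $\chi,\chi'$ have disjoint supports, then $\chi(\kappa)A\chi'(\kappa)$ is smoothing. By the previous paragraph and a partition of unity, $\chi(\kappa)A$ lies in $\A_{\Omega,I}$ modulo smoothing operators for every cutoff in $\Omega$. Hence $\A$ is an algebra, and its symbol sequence is exact because the local ones are.

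Property (a) is the local form of \eqref{expand}, and (b) is the case $I=\emptyset$. The proof of (c) is unchanged, with $\chi_\pm(\kappa)$ in place of $\chi_\pm(P/\Lambda)$; the inequalities between these and $\Pi$ then hold up to finite rank. Finally $\chi(\kappa)\in\Psi_+$, so a partition of unity splits an element of $\Psi_+$ into a smoothing operator and elements of $\Psi_+$ supported in sets $\Omega$. Each assertion of Theorem~\ref{T2} is therefore equivalent to the conjunction of its local versions.
\end{proof}

\section{Application: lifted actions and toric cones}\label{s8}

For torus actions which come from the base, the hypotheses of \S\ref{s1} hold automatically.

\begin{theorem}
Let a torus $G$ act effectively on a closed connected manifold $X$ with an invariant density. Let $\ell_1,\dots,\ell_N\in\mathfrak g$ be non-zero integral vectors such that the cone $C=\{\ell_j\ge0\}\subset\mathfrak g^*$ has non-empty interior. Let $iP_j$ be the vector field generated by $\ell_j$. Then $\A(P)$ quantizes $\Cinf(M_+)$. If the $\ell_j$ are the primitive normals to the facets of $C$, each taken once, then $\Pi\Psi_+\Pi$ quantizes $\Cinf(M_{++})$.
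\end{theorem}

\begin{proof}
Suppose that $v\cdot\Phi$ has a local maximum at $(x_0,\xi_0)$. This function is $\langle\xi,\mathbf v(x)\rangle$, where $\mathbf v$ is the vector field of $\sum v_j\ell_j$. Linearity in $\xi$ gives $\mathbf v(x_0)=0$. In normal coordinates at $x_0$ for an invariant metric, $\mathbf v$ is linear. The function is then odd in $x$, so it vanishes near $(x_0,\xi_0)$. A Killing field which vanishes on an open set is zero, so $\sum v_j\ell_j=0$.

A non-trivial relation with all $v_j\ge0$ is impossible, since $C$ has interior. So the cut is solid by Lemma~\ref{fail}(a). No facet normal is a non-negative combination of the others, which excludes case (i) of Lemma~\ref{fail}(b). The circle generated by a primitive vector acts effectively on $X$, by isometries, which excludes case (ii). Now apply Theorems~\ref{T1} and~\ref{T2}.
\end{proof}

For $N=1$ this covers every effective circle action on $X$. The freeness hypothesis of \cite{GL} already fails when such an action has a fixed component of positive dimension.

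Finally, take $X=G=\RR^n/2\pi\ZZ^n$. Then $M_+$ is the toric symplectic cone with moment image $C\smallsetminus0$, and $\Pi L^2(X)$ has the basis $e_\nu=e^{i\nu\cdot x}$, $\nu\in C\cap\ZZ^n$. Write $\ell=(\ell_1,\dots,\ell_N)$. The algebra $\A$ contains the weighted shifts
\[
e_\nu\longmapsto q(\nu)\sqrt{b_{\ell(k)}(\ell(\nu))}\;e_{\nu+k},\qquad k\in\ZZ^n,
\]
where $q$ is any classical symbol on $\RR^n$, and it quantizes all the smooth functions on the cone. This carries out the quantization of toric cones proposed in \cite[\S6]{GL}, including the cones over lens spaces, with no parity restriction. The cone $C$ need not be simple, or satisfy any integrality condition beyond being rational.

\begin{thebibliography}{BHP}

\bibitem[An]{An} R. F. V. Anderson, \emph{The Weyl functional calculus}, J. Funct. Anal. 4 (1969), 240--267.

\bibitem[AGJ]{AGJ} J. Arms, M. Gotay and G. Jennings, \emph{Geometric and algebraic reduction for singular momentum maps}, Adv. Math. 79 (1990), 43--103.

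\bibitem[BS]{BS} M. Birman and M. Solomyak, \emph{Asymptotics of the spectrum of pseudodifferential operators with anisotropic-homogeneous symbols}, Vestnik Leningrad. Univ. (1977), no.~13, 13--21.

\bibitem[BoS]{BoS} M. Bojowald and T. Strobl, \emph{Symplectic cuts and projection quantization for non-holonomic constraints}, Internat. J. Modern Phys. D 12 (2003), 713--725.

\bibitem[BHP]{BHP} M. Bordemann, H.-C. Herbig and M. Pflaum, \emph{A homological approach to singular reduction in deformation quantization}, arXiv:math-ph/0603078.

\bibitem[Bo]{Bo} L. Boutet de Monvel, \emph{Hypoelliptic operators with double characteristics and related pseudo-differential operators}, Comm. Pure Appl. Math. 27 (1974), 585--639.

\bibitem[BG]{BG} L. Boutet de Monvel and V. Guillemin, \emph{The spectral theory of Toeplitz operators}, Ann. of Math. Studies 99, Princeton, 1981.

\bibitem[Ch]{Ch} L. Charles, \emph{Toeplitz operators and Hamiltonian torus actions}, J. Funct. Anal. 236 (2006), 299--350.

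\bibitem[GL]{GL} V. Guillemin and E. Lerman, \emph{Melrose--Uhlmann projectors, the metaplectic representation and symplectic cuts}, J. Differential Geom. 61 (2002), 365--396; arXiv:math/0302150.

\bibitem[GS1]{GS1} V. Guillemin and S. Sternberg, \emph{Homogeneous quantization and multiplicities of group representations}, J. Funct. Anal. 47 (1982), 344--380.

\bibitem[GS2]{GS2} V. Guillemin and S. Sternberg, \emph{Symplectic techniques in physics}, Cambridge, 1984.

\bibitem[HIP]{HIP} H.-C. Herbig, S. Iyengar and M. Pflaum, \emph{On the existence of star products on quotient spaces of linear Hamiltonian torus actions}, arXiv:0811.2152.

\bibitem[HU]{HU} G. Hern\'andez-Due\~nas and A. Uribe, \emph{Algebras of semiclassical pseudodifferential operators associated with Zoll-type domains in cotangent bundles}, J. Funct. Anal. 268 (2015), 1755--1807.

\bibitem[Ka]{Ka} Y. Karshon, \emph{Functoriality for symplectic and contact cutting, and equivariant radial-squared blowups}, arXiv:2011.04015.

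\bibitem[Le]{Le} E. Lerman, \emph{Symplectic cuts}, Math. Res. Lett. 2 (1995), 247--258.

\bibitem[MV]{MV} I. Musson and M. Van den Bergh, \emph{Invariants under tori of rings of differential operators and related topics}, Mem. Amer. Math. Soc. 136 (1998), no.~650.

\bibitem[Sc]{Sc} G. Schwarz, \emph{Smooth functions invariant under the action of a compact Lie group}, Topology 14 (1975), 63--68.

\bibitem[Ta]{Ta} M. Taylor, \emph{Pseudodifferential operators}, Princeton, 1981.

\bibitem[Wo]{Wo} C. Woodward, \emph{The classification of transversal multiplicity-free group actions}, Ann. Global Anal. Geom. 14 (1996), 3--42.

\end{thebibliography}

\end{document}
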